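\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathsf T}

\title[A short disproof of the Bilu--Linial signing conjecture]
{A short proof that the Bilu--Linial signing conjecture fails for cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Xu's theorem that some finite connected simple
cubic graph has no signing with spectrum in $[-2\sqrt2,2\sqrt2]$.
The graph is an explicit tree with some pairs of siblings joined and a
cycle through its leaves. The proof evaluates one identity at one test
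function and comes down to the inequality $2<9/4$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem setup}
A \emph{signing} of a finite simple graph $G$ is a map
$\sigma:E(G)\to\{-1,1\}$. The symmetric matrix $A_\sigma(G)$ has entry
$\sigma(uv)$ in position $(u,v)$ when $uv$ is an edge, and entry zero
otherwise. Its operator norm $\norm{A_\sigma(G)}$ is the largest absolute
value of an eigenvalue.

Bilu and Linial \cite[Conjecture~3.1]{BL06} conjectured that every
$d$-regular graph $G$ has a signing with
$\norm{A_\sigma(G)}\le2\sqrt{d-1}$. The eigenvalues of $A_\sigma(G)$ are
the new eigenvalues of the $2$-lift defined by $\sigma$, so the conjecture
would have given every Ramanujan graph a Ramanujan $2$-lift.

\subsection{Our contribution}
Xu refuted the conjecture with the following result, of which we give a
simpler proof.

\begin{theorem}[Xu \cite{Xu26}]\label{thm:main}
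There is a finite, connected, simple, $3$-regular graph $F$ with
$\norm{A_\sigma(F)}>2\sqrt2$ for all signings $\sigma$ of $F$.
\end{theorem}

We write the quadratic form of $2\sqrt2\,I-A_\sigma(F)$ as a weighted sum
of squared differences along a spanning tree, plus one term for each
triangle in a distinguished family. In these coordinates a piecewise linear
function visibly makes the form negative. The argument takes place on $F$
itself and uses no matrix inverse, induction, limit, or passage to a
subgraph. We make no attempt to keep $F$ small: it has more than $2^{1000}$
vertices, while Xu's graph has fewer than $2^{128}$.

\subsection{Related work}
Marcus, Spielman, and Srivastava \cite{MSS15} showed that the largest
eigenvalue of $A_\sigma(G)$ can always be made at most $2\sqrt{d-1}$, which
settles the conjecture for bipartite graphs. For general graphs, the
two-sided bound is known with the constant $2$ replaced by $2\sqrt2$
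\cite{RS21}, by $(3+\sqrt5)/2$ \cite{LZ26}, and most recently by
$1+\sqrt2$ \cite{Be26}.

We know of two earlier proofs of Theorem~\ref{thm:main}. Xu \cite{Xu26}
hangs triangles with pendant trees below a binary tree. He computes a
resolvent entry at both ends of the spectrum by Schur complements and
propagates a lower bound up the tree. Beiruty \cite{Be26} treats every
$d\ge3$ by test vectors on an infinite graph of the same shape. He expands
the average energy of two families of vectors, takes a limit, extracts a
finite subgraph by compactness, and embeds it in a regular graph. He also
remarks that truncation can replace compactness, with messier constants.

Our proof owes its mechanism to these papers. The arrangement of the
triangles and the use of both ends of the spectrum are Xu's. Test vectors
that depend on the signs of the triangles appear in Beiruty's proof, as does
the factor $1\pm1/\sqrt2$ by which we adjust the vector on a triangle.
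The weights proportional to $2^{-k/2}$ on level $k$ are familiar from
Nilli's proof of the Alon--Boppana bound \cite{Ni91}. Our identity is an
instance of the standard ground state representation (see, for example,
\cite{KPP18}), and Xu uses the same edgewise square to bound the norm of a
unicyclic graph from above. What we add is the use of this identity for the
lower bound. It replaces the separate computations for the upper tree, the
triangles and the pendant trees, and it allows a test function that can be
checked by inspection.

\subsection{Organization}
Section~\ref{sec:graph} defines $F$. Section~\ref{sec:lemma} states the one
lemma we need, Section~\ref{sec:main} deduces the theorem, and
Section~\ref{sec:identity} proves the lemma. The remaining sections discuss
the scope of the construction and are not needed for
Theorem~\ref{thm:main}.

\section{The graph and its construction}\label{sec:graph}

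Fix an integer $n\ge512$. We grow a rooted tree $T$ with levels
$0,1,\dots,2n+3$, writing $|v|$ for the level of a vertex $v$ and $v^-$ for
its parent. The root $z$ has three children, and every vertex on levels
$1,\dots,n+2$ has two. For each vertex $a$ on level $n+1$, let $b$ be the
first child of $a$, and let $c,c'$ be the children of $b$. These vertices
$c,c'$ get one child each. All other vertices on levels $n+3,\dots,2n+2$ get
two children.

The graph $F$ consists of $T$, all the edges $cc'$, and a cycle through the
leaves of $T$ in left-to-right order. It is finite, connected, simple and
$3$-regular.

We call the triangles $bcc'$ \emph{special}, and we call $a^-a$, $ab$, $bc$,
$bc'$ the four \emph{marked edges} of the special triangle $bcc'$; see
Figure~\ref{fig:triangle}. Put
\[
 N_k=3\cdot2^{k-1}\qquad(k\ge0).
\]
Level $k$ has at most $N_k$ vertices, and there are exactly $N_{n+1}$
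special triangles.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=.85cm,font=\small,
  dot/.style={circle,fill=black,inner sep=1.6pt}]
 \node[dot,label=left:{$a^-$}] (p) at (1.8,4) {};
 \node[dot,label=left:{$a$}] (a) at (1.2,3) {};
 \node[dot,label=left:{$b$}] (b) at (0,2) {};
 \node[dot,label=left:{$c$}] (c) at (-.7,1) {};
 \node[dot,label=right:{$c'$}] (cc) at (.7,1) {};
 \node[dot] (e) at (2.4,2) {};
 \node[dot] (e1) at (1.9,1) {};
 \node[dot] (e2) at (2.9,1) {};
 \draw[line width=1.8pt] (p)--(a) (a)--(b) (b)--(c) (b)--(cc);
 \draw[dashed] (c)--(cc);
 \draw (a)--(e) (e)--(e1) (e)--(e2)
   (p)--(1.8,4.55) (p)--(2.4,3.5)
   (c)--(-.7,.4) (cc)--(.7,.4)
   (e1)--(1.65,.4) (e1)--(2.15,.4)
   (e2)--(2.65,.4) (e2)--(3.15,.4);
 \node[anchor=west] at (-4,4) {level $n$};
 \node[anchor=west] at (-4,3) {level $n+1$};
 \node[anchor=west] at (-4,2) {level $n+2$};
 \node[anchor=west] at (-4,1) {level $n+3$};
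 \node[anchor=west] at (4,4) {$f(a^-)=3\sqrt2$};
 \node[anchor=west] at (4,3) {$f(a)=3\sqrt2+\tau$};
 \node[anchor=west] at (4,2) {$f(b)=3\sqrt2+2\tau$};
 \node[anchor=west] at (4,1) {$f(c)=f(c')=3\sqrt2+3\tau$};
\end{tikzpicture}
\caption{A special triangle with its marked edges in bold. The dashed edge
is not in $T$. The values on the right are those used in
Section~\ref{sec:main} when the triangle has sign $\tau$.}
\label{fig:triangle}
\end{figure}

\section{Definitions and a lemma for the main proof}\label{sec:lemma}

Given a signing $\sigma$ of $F$, the \emph{sign} of a special triangle
$\Delta=bcc'$ is $\tau_\Delta=\sigma(bc)\sigma(bc')\sigma(cc')$. A function
$h:V(F)\to\R$ is \emph{admissible} if it vanishes at the root and the leaves
of $T$, and $h(c)=h(c')$ for every special triangle. Its \emph{energy} is
\begin{equation}\label{eq:energy}
 \mathcal E_\sigma(h)
 =\sum_{v\ne z}\frac{\bigl(h(v)-h(v^-)\bigr)^2}{N_{|v|}}
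 +\sum_{\Delta=bcc'}\frac{(1-\sqrt2\,\tau_\Delta)\,h(c)^2}{N_{n+3}},
\end{equation}
where the second sum runs over the special triangles.

\begin{lemma}\label{lem:identity}
For every signing $\sigma$ of $F$ and every admissible $h$, there is a
vector $x\in\R^{V(F)}$ with
\[
 \mathcal E_\sigma(h)=2\norm{x}^2-\frac1{\sqrt2}\,x^{\TT}A_\sigma(F)\,x.
\]
In particular, if $\mathcal E_\sigma(h)<0$, then
$\norm{A_\sigma(F)}>2\sqrt2$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By \eqref{eq:energy}, a positive triangle lowers the energy and a negative
one raises it. We therefore start from a constant function, raise it towards
the positive triangles, lower it towards the negative ones, and let it fade
slowly to zero at the root and the leaves.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ be a signing of $F$. Replacing $\sigma$ by $-\sigma$ keeps the
norm and reverses the sign of every triangle, so we may assume that
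\begin{equation}\label{eq:majority}
 \sum_\Delta\tau_\Delta\ge0.
\end{equation}
Set $f(z)=3\sqrt2$. Going down $T$, add $\tau_\Delta$ to $f$ along each
marked edge of a special triangle $\Delta$, and keep $f$ unchanged along all
other edges. A path from the root uses at most three marked edges, so
$0<f\le3\sqrt2+3<8$. Define
\[
 h(v)=t_{|v|}\,f(v),\qquad
 t_k=\min\Bigl\{\frac kn,\ 1,\ \frac{2n+3-k}{n}\Bigr\}.
\]
Then $h$ is admissible, and $h=f$ on levels $n,\dots,n+3$. We split
\eqref{eq:energy} into three parts.

\emph{Vertices $v$ on the first $n$ or the last $n$ nonzero levels.}
Here $f(v)=f(v^-)$ and $t$ changes by $1/n$, so $|h(v)-h(v^-)|<8/n$.
Level $k$ has at most $N_k$ vertices, so these $2n$ levels contribute less
than $2n\cdot64/n^2\le1/4$.

\emph{Vertices $v$ on levels $n+1$, $n+2$, $n+3$.}
Here $(h(v)-h(v^-))^2$ is $1$ if $v^-v$ is marked and $0$ otherwise.
The marked edges of the $N_{n+1}$ special triangles contribute
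\[
 N_{n+1}\Bigl(\frac1{N_{n+1}}+\frac1{N_{n+2}}+\frac2{N_{n+3}}\Bigr)
 =1+\frac12+\frac24=2.
\]

\emph{The special triangles.}
We have $h(c)=3(\sqrt2+\tau_\Delta)$, and for $\tau=\pm1$,
\[
 (1-\sqrt2\,\tau)(\sqrt2+\tau)^2=-\tau(\sqrt2+\tau)=-(1+\sqrt2\,\tau).
\]
By \eqref{eq:majority}, the second sum in \eqref{eq:energy} is therefore
\[
 -\frac9{N_{n+3}}\sum_\Delta(1+\sqrt2\,\tau_\Delta)
 \le-\frac{9N_{n+1}}{N_{n+3}}=-\frac94.
\]

Altogether $\mathcal E_\sigma(h)<\frac14+2-\frac94=0$, and
Lemma~\ref{lem:identity} gives $\norm{A_\sigma(F)}>2\sqrt2$.
\end{proof}

\section{Proof of Lemma~\ref{lem:identity}}\label{sec:identity}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
Let $s_v$ be the product of the signs on the path in $T$ from $z$ to $v$,
and put $x_v=s_vh(v)/\sqrt{N_{|v|}}$. If $u=v^-$, then
$s_us_v=\sigma(uv)$ and $N_{|v|}=2N_{|u|}$, so
\[
 \frac{(h(v)-h(u))^2}{N_{|v|}}
 =x_v^2+\tfrac12x_u^2-\sqrt2\,\sigma(uv)x_ux_v.
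\]
For a special triangle $\Delta=bcc'$ we have
$s_cs_{c'}\sigma(cc')=\tau_\Delta$ and $h(c)=h(c')$, so
\[
 \frac{(1-\sqrt2\,\tau_\Delta)\,h(c)^2}{N_{n+3}}
 =\tfrac12x_c^2+\tfrac12x_{c'}^2-\sqrt2\,\sigma(cc')x_cx_{c'}.
\]
Add all these equations. If $v$ is neither the root nor a leaf, then $x_v^2$
receives the coefficient $1$ from the edge to its parent and $\frac12$ from
each of its two other edges. At the root and the leaves $x$ vanishes, so
these vertices and the edges of the leaf cycle play no role. Hence
\[
 \mathcal E_\sigma(h)
 =2\norm{x}^2-\sqrt2\sum_{uv\in E(F)}\sigma(uv)x_ux_v
 =2\norm{x}^2-\frac1{\sqrt2}\,x^{\TT}A_\sigma(F)\,x.
\]
If this is negative, then $x^{\TT}A_\sigma(F)x>2\sqrt2\norm{x}^2$, and so
$\norm{A_\sigma(F)}>2\sqrt2$.
\end{proof}

\section{The scope of the construction}\label{sec:scope}

Like Xu's example, $F$ is not Ramanujan. The three branches of $T$ at the
root have the same number $m$ of vertices, and any two are joined by exactly
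one edge of $F$. Let $y$ be $1$ on one branch, $-1$ on another, and $0$
elsewhere. Then $y$ is orthogonal to the constants, $\norm{y}^2=2m$, and
$\sum_{uv\in E(F)}(y_u-y_v)^2=8$. So the second largest adjacency eigenvalue
of $F$ is at least $3-4/m>2\sqrt2$.

With other constants, the same proof also recovers Beiruty's extension to
all degrees.

\begin{proposition}[Beiruty \cite{Be26}]
For each $d\ge3$, some finite connected simple $d$-regular graph has
$\norm{A_\sigma}>2\sqrt{d-1}$ for all signings $\sigma$.
\end{proposition}

\begin{proof}
Put $q=d-1$ and $N_k=dq^{k-1}$. In Section~\ref{sec:graph}, let $c,c'$ be
the first two children of $b$. Give the root $d$ children, the vertices
$c,c'$ each $q-1$ children, and all other vertices above the last level $q$
children. In place of the leaf cycle, join each leaf to its copies in the
other $q$ branches at the root. The proof of Lemma~\ref{lem:identity}, with
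$\frac12$ and $\sqrt2$ on the right of its first two displays replaced by
$1/q$ and $2/\sqrt q$, shows that
$2\norm{x}^2-x^{\TT}A_\sigma x/\sqrt q$ equals \eqref{eq:energy} with
$\frac2q(1-\sqrt q\,\tau_\Delta)$ in place of $1-\sqrt2\,\tau_\Delta$.

Assume \eqref{eq:majority} and put $D=1+q+q^2/2$. Let $f(z)=D\sqrt q$, and
add $\tau_\Delta$, $q\tau_\Delta$, $q^2\tau_\Delta/2$ along the marked edges
of $\Delta$ ending on levels $n+1$, $n+2$, $n+3$, respectively. Define $h$
from $f$ as before. The outer levels contribute at most
$2D^2(\sqrt q+1)^2/n$, and the marked edges contribute $1+q+q^2/2=D$. Since
$(1-\sqrt q\,\tau)(\sqrt q+\tau)^2=-(q-1)(1+\sqrt q\,\tau)$, the triangles
contribute at most $-2(q-1)D^2/q^3=-D-D(q^2-2)/q^3$. The total is negative
once $n$ is large in terms of $q$.
\end{proof}

\section{Conclusion}

The failure of the signing conjecture can be read off from
\eqref{eq:energy}. Fading a function out along a tree costs arbitrarily
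little energy. A layer of triangles in which at least half are positive
gains a fixed amount, and one of $\sigma$ and $-\sigma$ always provides such
a layer. Our graph $F$ is a poor expander, so it does not bear on Xu's
question \cite{Xu26} of whether the conjecture holds for Ramanujan base
graphs.

\medskip
\noindent\textbf{Statement on the use of AI.}
This note was written by an AI model. None of its steps relies on a computer
calculation.

\end{document}
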